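\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\st}{\mathrm{st}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\D}{\mathcal D}
\newcommand{\tg}{\mathsf t}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title[Prescribed bound states in the continuum]{Bound states in the continuum with prescribed locations, multiplicities and topological charges in dielectric metascreens}
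\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper proves the existence of bound states in the continuum (BICs) that are not protected by symmetry, for the full Maxwell system in a biperiodic layer of one lossless dielectric in vacuum. The resonators are thin loops of high permittivity. We first split the polarization into one constant current per loop and a remainder with zero average, and we eliminate the remainder by a coercivity estimate. This gives an exact finite-dimensional equation whose leading coefficients are line integrals along the loops. We then control these integrals through the shapes of the loops and solve the exact equation by a fixed-point argument. As a result, any finite set of frequencies and Bloch vectors away from the Rayleigh thresholds carries BICs of any prescribed multiplicities compatible with time reversal. The number of open diffraction orders is arbitrary, and the structure has no symmetry other than its periodicity. Finally, for symmetric layers, we construct bands whose BICs have prescribed positions, topological charges and orders, and we prove that those of nonzero charge survive all small symmetric perturbations of the permittivity.
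\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

A dielectric layer that is periodic in two directions can guide light. Above the light line its modes normally leak, because some diffraction orders propagate away from the layer. A mode that has finite energy per period in spite of these open orders is a bound state in the continuum, or BIC. Such a state is an embedded eigenfunction, it destroys uniqueness in the diffraction problem, and it is surrounded by resonances of arbitrarily large quality factor. We refer to \cite{HsuReview} for the physics and the applications.

The best understood BICs are protected by symmetry: the mode and the open orders belong to different representations of a symmetry group, so they cannot couple. Existence theorems of this kind are available for acoustic waveguides \cite{ELV}, for gratings and slabs \cite{BS,SV}, for high-contrast resonator arrays \cite{ADHLY}, and for Maxwell's equations in dielectric metasurfaces \cite{ALLZ}. A related device is to view an ordinary guided mode in a period cell larger than the minimal one \cite{BS,SV}. Recently, Ammari and Gao \cite{AG} constructed and counted the reflection-protected subwavelength BICs of linear and Kerr acoustic metascreens at the center of the Brillouin zone.

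A second kind of BIC, often called accidental, is produced by destructive interference \cite{FW,MBS}. Hsu et al.\ \cite{Hsu} observed such states in a photonic crystal slab at nonzero Bloch vectors. Zhen et al.\ \cite{Zhen} interpreted them as vortices of the far-field polarization and attached an integer topological charge to each. Merging several vortices makes the radiative loss vanish to higher order \cite{Jin}. There is also current interest in BICs above the diffraction limit, where several orders must be cancelled at once \cite{WP}.

The mathematical results on accidental BICs are more limited. For scalar waveguide problems, embedded eigenvalues have been obtained by tuning a perturbation \cite{Naz}, by combining two perfect reflectors \cite{CP}, and by the Friedrich--Wintgen mechanism \cite{ZLL}; see also \cite{YuLu} for coupled Schr\"odinger equations and \cite{NS} for double arrays of thin cylinders. For periodic structures there is a theory of robustness \cite{YL17,LZ,YL26}, which starts from a BIC that is assumed to exist. To our knowledge, it has remained open whether the existence of accidental BICs, and in particular of the topologically protected states of \cite{Hsu,Zhen}, can be proved for Maxwell's equations in a genuinely biperiodic layer. It has also been unknown which locations, multiplicities and charges can occur.

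\subsection{Main results}

We answer these questions for nonmagnetic layers made of a single isotropic dielectric of large permittivity in vacuum. The lattice is arbitrary, and the layer can be as thin as we wish.

Our first result, Theorem~\ref{thm:prescribed}, needs no symmetry. Take finitely many pairs $(\alpha_i,\omega_i)$ of Bloch vectors and frequencies away from the Rayleigh thresholds, and positive integers $m_i$. We only require that no two pairs be related by time reversal or by the reciprocal lattice. For every sufficiently large permittivity, we construct a metascreen whose space of bound states at $(\alpha_i,\omega_i)$ has dimension exactly $m_i$. The number of open diffraction orders is unrestricted. The only isometries of the metascreen are the lattice translations, so these states come neither from symmetry nor from an enlarged cell.

Our second result, Theorem~\ref{thm:charges}, concerns the setting of \cite{Hsu,Zhen}. The layer is invariant under the horizontal mirror and the half turn about the vertical axis, and one diffraction order is open. We construct a resonance band whose BICs in a given disc of Bloch vectors are exactly a prescribed finite set $\{\pm\alpha_i\}$. The topological charge at $\pm\alpha_i$ is any prescribed integer $q_i$. The radiative loss there vanishes to any prescribed order $2n_i>0$ with $n_i\ge|q_i|$ and $n_i\equiv q_i\pmod 2$. In particular, neither charges nor orders are bounded. We also prove that the BICs of nonzero charge persist under every small symmetric perturbation of the permittivity.

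The method comes from \cite{AG}. There, the field in the resonators is split into a piecewise constant part and a zero-average part. The second part is found from a coercive problem, and what is left is an exact finite-dimensional equation. On a subspace where radiation is absent this equation is real, and its solutions are exact BICs. Symmetry supplies that subspace in \cite{AG}, where topological cancellation is mentioned as a future direction for acoustic arrays. Maxwell's equations and BICs without symmetry are not treated there.

We apply the same splitting to currents. Each resonator is a thin closed wire, the constant part is the current circulating in it, and an inductance matrix replaces the capacitance matrix. The required coercivity follows from a Poincar\'e inequality for currents with zero average; see Lemma~\ref{lem:poincare} and Proposition~\ref{prop:reduction}. The advantage of loops is that their couplings are line integrals, and a single short loop can imitate any multipole; see Lemma~\ref{lem:loops}. We can therefore cancel the radiation by choosing the shapes, with enough freedom left to absorb all remainders exactly.

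Three further ideas are borrowed. Thin dielectric rings are known in physics as magnetic resonators \cite{JM}. The link between BICs and the zeros of the radiation pattern of a unit cell is the multipole picture of \cite{Sad,CCL}. Passing from a finite-dimensional model to an exact spectral statement by a topological argument follows Colin de Verdi\`ere \cite{CdV}. None of the results cited above is used in our proofs.

\subsection{Outline}

Section~\ref{sec:setting} formulates the problem as a volume integral equation. Section~\ref{sec:reduction} reduces this equation to a finite-dimensional one for thin loops. Section~\ref{sec:general} constructs BICs without symmetry, and Section~\ref{sec:symmetric} constructs BICs with prescribed charges. Section~\ref{sec:conclusion} discusses the scope of the results. Three technical lemmas are proved in Appendix~\ref{app}.

\subsection{Notation}

We write $x=(x_\parallel,x_3)\in\R^2\times\R$ and identify $\R^2$ with the plane $x_3=0$. We fix a lattice $\Lambda\subset\R^2$, with reciprocal lattice $\Lambda^*=\{\eta:\eta\cdot\Lambda\subset2\pi\mathbb Z\}$ and Voronoi cell $Y$. Let $\lambda_0$ be the length of a shortest nonzero vector of $\Lambda$. We also fix an open ball $B\subset\R^3$, centered at the origin, of any radius smaller than $\lambda_0/4$. We write $\alpha\sim\alpha'$ if $\alpha-\alpha'\in\Lambda^*$ or $\alpha+\alpha'\in\Lambda^*$.

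The dot product on $\C^3$ and the pairing $\langle J,A\rangle$ of a distribution with a test field are bilinear. The $L^2$ inner product is $(P,Q)=\int P\cdot\overline Q$, with norm $\|\cdot\|$. Fields on subsets of $\R^3$ are extended by zero. For compactly supported $P$ and $\xi\in\C^3$, we set $\widehat P(\xi)=\int e^{-\ii\xi\cdot x}P(x)\,dx$. An orthogonal map $O$ acts on vector fields and vector distributions by $(O_*P)(x)=OP(O^{-1}x)$.

\section{Problem setting and preliminaries}\label{sec:setting}

This section defines BICs, describes them through the polarization inside the resonators, and introduces the coefficients that appear in the reduced equation.

\subsection{Problem formulation}

Let $D$ be an open set with $\overline D\subset B$, and let $\tau>1$. The metascreen has permittivity $\varepsilon=\tau$ on $D+\Lambda$ and $\varepsilon=1$ elsewhere. The permeability and the speed of light are equal to one. We set $\kappa:=(\tau-1)^{-1}$. For $\alpha\in\R^2$ and $\omega>0$, we consider fields $E\in H_{\rm loc}(\curl;\R^3)$ such that
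\begin{equation}\label{eq:maxwell}
\curl\curl E=\omega^2\varepsilon E,\qquad E(x+\lambda)=e^{\ii\alpha\cdot\lambda}E(x)\quad(\lambda\in\Lambda).
\end{equation}
For $\eta\in\Lambda^*$, put
\[
\beta_\eta:=\sqrt{\omega^2-(\alpha+\eta)\cdot(\alpha+\eta)},\qquad \xi^\pm_\eta:=(\alpha+\eta,\pm\beta_\eta).
\]
The pair $(\alpha,\omega)$ is \emph{regular} if no $\beta_\eta$ vanishes, that is, if it is not on a Rayleigh threshold. An order $\eta$ is \emph{open} if $|\alpha+\eta|<\omega$. We take $\beta_\eta>0$ for open orders and $\operatorname{Im}\beta_\eta>0$ for the others. We denote by $\Xi(\alpha,\omega)$ the finite set of vectors $\xi_\eta^\pm$ with $\eta$ open. A solution is \emph{outgoing} if it has the form $\sum_\eta E_\eta^\pm e^{\ii\xi^\pm_\eta\cdot x}$ for large $\pm x_3$.

\begin{definition}
We denote by $\mathcal B(\alpha,\omega)$ the space of solutions of \eqref{eq:maxwell} that belong to $L^2(Y\times\R)$. If at least one order is open, its nonzero elements are called bound states in the continuum.
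\end{definition}

Complex conjugation maps $\mathcal B(\alpha,\omega)$ onto $\mathcal B(-\alpha,\omega)$. Hence $\dim\mathcal B(\alpha,\omega)=\dim\mathcal B(\alpha',\omega)$ whenever $\alpha\sim\alpha'$.

\subsection{Green's function}

At a regular pair, the outgoing quasiperiodic Green function is
\[
G_\alpha(x)=\sum_{\eta\in\Lambda^*}\frac{\ii\,e^{\ii(\alpha+\eta)\cdot x_\parallel+\ii\beta_\eta|x_3|}}{2|Y|\beta_\eta},
\qquad -(\Delta+\omega^2)G_\alpha=\sum_{\lambda\in\Lambda}e^{\ii\alpha\cdot\lambda}\delta_\lambda .
\]
We split it into a standing part and a radiative part:
\[
G_\alpha=G_\alpha^{\st}+\ii G_\alpha^{\rad},\qquad
G^{\rad}_\alpha(x):=\sum_{\eta\text{ open}}\ \sum_\pm\frac{e^{\ii\xi_\eta^\pm\cdot x}}{4|Y|\beta_\eta}.
\]
Each term of $G^{\st}_\alpha$ is $e^{\ii(\alpha+\eta)\cdot x_\parallel}$ times a real even function of $x_3$. Therefore
\begin{equation}\label{eq:Gsym}
G^{\st}_\alpha(-x)=\overline{G^{\st}_\alpha(x)}=G^{\st}_{-\alpha}(x).
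\end{equation}
The function $G_\alpha^{\st}$ is real analytic outside $\Lambda$. Near $\lambda\in\Lambda$,
\begin{equation}\label{eq:Gsing}
G^{\st}_\alpha(x)=e^{\ii\alpha\cdot\lambda}g(x-\lambda)+\text{an analytic solution of }(\Delta+\omega^2)u=0,
\qquad g(x):=\frac{\cos\omega|x|}{4\pi|x|}.
\end{equation}
By continuing the roots $\beta_\eta$ and keeping the set of open orders fixed, we extend these distributions holomorphically to complex $(\alpha,\omega)$ near a regular pair. By elliptic regularity, $G_\alpha^{\st}-g$ is then holomorphic with values in $C^\infty(\{|x|<\lambda_0\})$.

\subsection{Volume potentials}

For $P\in L^2(D;\C^3)$, define
\[
\mathcal GP:=(\omega^2+\nabla\dv)(G_\alpha*P),\qquad
F_\xi P:=\Bigl(I-\frac{\xi\xi^\top}{\omega^2}\Bigr)\widehat P(\xi)\quad(\xi\cdot\xi=\omega^2).
\]
The operators $\mathcal G^{\st}$ and $\mathcal G^{\rad}$ are defined in the same way from $G^{\st}_\alpha$ and $G^{\rad}_\alpha$. The field $E=\mathcal GP$ solves $\curl\curl E-\omega^2E=\omega^2P$, with $P$ extended quasiperiodically. Inserting the series gives
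\begin{align}
\mathcal GP(x)&=\sum_{\eta\in\Lambda^*}\frac{\ii\omega^2}{2|Y|\beta_\eta}e^{\ii\xi_\eta^\pm\cdot x}F_{\xi^\pm_\eta}P\qquad\text{for large }\pm x_3,\label{eq:rayleigh}\\
\mathcal G^{\rad}P(x)&=\sum_{\eta\text{ open}}\ \sum_\pm\frac{\omega^2}{4|Y|\beta_\eta}e^{\ii\xi_\eta^\pm\cdot x}F_{\xi^\pm_\eta}P.\label{eq:Grad}
\end{align}
Restricting to $D$, we obtain two operators on $L^2(D;\C^3)$:
\[
\A:=\kappa-\mathcal G,\qquad \A^{\st}:=\kappa-\mathcal G^{\st}=\A+\ii\mathcal G^{\rad}.
\]

\begin{lemma}[Polarization of a bound state]\label{lem:criterion}
At a regular pair, $P\mapsto\mathcal GP$ is an isomorphism from $\ker\A$ onto the outgoing solutions of \eqref{eq:maxwell}. It maps
\[
\{P:\ \A^{\st}P=0,\ F_\xi P=0\text{ for all }\xi\in\Xi(\alpha,\omega)\}
\]
onto $\mathcal B(\alpha,\omega)$.
\end{lemma}

\begin{proof}
If $\A P=0$ and $E=\mathcal GP$, then $P=(\tau-1)E$ on $D$, so $E$ solves \eqref{eq:maxwell} and determines $P$. Conversely, let $E$ be an outgoing solution and put $P=(\tau-1)E|_D$. The difference $E-\mathcal GP$ is an outgoing solution in vacuum. Each of its Fourier modes in $x_\parallel$ is a combination of $e^{\pm\ii\beta_\eta x_3}$ that is outgoing at both ends, and so it vanishes. Thus $E=\mathcal GP$ and $\A P=0$.

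The elements of $\mathcal B(\alpha,\omega)$ are the outgoing solutions whose open coefficients vanish. By \eqref{eq:rayleigh}, this means $F_\xi P=0$ for $\xi\in\Xi(\alpha,\omega)$. For such $P$, \eqref{eq:Grad} gives $\A P=\A^{\st}P$.
\end{proof}

A complex frequency at which $\ker\A\neq\{0\}$ is called a \emph{resonance}. Let $\mathcal P$ be the orthogonal projection of $L^2(\R^3;\C^3)$ onto the closure of the gradients, and let $\mathcal N$ be convolution with $(4\pi|x|)^{-1}$.

\begin{lemma}[Singular part of the integral operator]\label{lem:singular}
On $L^2(D;\C^3)$,
\begin{equation}\label{eq:split}
\A^{\st}=\kappa+\mathcal P-\omega^2\mathcal O-\mathcal K,
\end{equation}
where $0\le\mathcal O\le\mathcal N$ and $\mathcal O$ is independent of $(\alpha,\omega)$. The operator $\mathcal K$ has a continuous kernel on $\overline B\times\overline B$, which is independent of $D$ and holomorphic in $(\alpha,\omega)$. The operator $\A$ has the same form, with a different $\mathcal K$. For real regular pairs, $\A^{\st}$ is self-adjoint.
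\end{lemma}

\begin{proof}
For $|x|\le\lambda_0/2$, \eqref{eq:Gsing} gives $G^{\st}_\alpha=(4\pi|x|)^{-1}-\omega^2|x|/(8\pi)+k(x)$, where $k$ is $C^2$. We apply $\omega^2+\nabla\nabla^\top$. Convolution with $\nabla\nabla^\top(4\pi|x|)^{-1}$ is $-\mathcal P$. The kernel $(4\pi|x|)^{-1}I-\nabla\nabla^\top|x|/(8\pi)$ has Fourier transform $|\xi|^{-2}(I-\xi\xi^\top/|\xi|^2)$, and it defines $\mathcal O$. The other terms are continuous, and so is the kernel of $\mathcal G^{\rad}$. Self-adjointness follows from \eqref{eq:Gsym}.
\end{proof}

\subsection{Inductance coefficients}

A \emph{current} is a real, divergence-free vector distribution with compact support in $B$. A \emph{loop} is a smooth, embedded, oriented closed curve $\gamma\subset B$. It defines the current $\langle[\gamma],A\rangle:=\oint_\gamma A\cdot dx$. For currents $J,J'$ with disjoint supports, and for regular pairs $(\alpha,\omega)$ and $(\alpha',\omega)$, we set
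\begin{equation}\label{eq:inductance}
I_\alpha(J,J'):=\langle J,G_\alpha^{\st}*J'\rangle,\qquad
Q_{\alpha,\alpha'}(J):=\langle J,(G^{\st}_\alpha-G^{\st}_{\alpha'})*J\rangle .
\end{equation}
These are a mutual inductance and a difference of two self-inductances. The second is well defined because its kernel is smooth for $|x|<\lambda_0$. By \eqref{eq:Gsym}, $Q_{\alpha,\alpha'}$ is real, and $I_\alpha$ takes values in
\[
\mathbb F_\alpha:=\R\quad\text{if }2\alpha\in\Lambda^*,\qquad \mathbb F_\alpha:=\C\quad\text{otherwise}.
\]

\section{Subwavelength resonances of thin loops}\label{sec:reduction}

We now take $D$ to be a union of thin tubes and reduce the equation $\A^{\st}P=0$ to one amplitude per tube. Let $\gamma_1,\dots,\gamma_N$ be disjoint loops, parametrized by arclength, with lengths $\ell_a$. Put
\[
T_a:=\{x:\operatorname{dist}(x,\gamma_a)<r_a\},\qquad D:=T_1\cup\dots\cup T_N .
\]

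\begin{assumption}\label{ass:thin}
The loops belong to a smooth family with a compact parameter set. The pair $(\alpha,\omega)$ belongs to a compact set on which $G_\alpha$ is defined, and $|\omega|\ell_a\le1$ for all $a$. For a small parameter $r>0$ and fixed constants $c_1,c_2>0$,
\[
\kappa=\tfrac12r^2L,\qquad L:=\log(1/r),\qquad c_1r\le r_a\le c_2r .
\]
\end{assumption}

Every sufficiently large $\tau$ corresponds to one small $r$. In this section, constants depend only on the family of loops, the compact set of pairs, and $c_1,c_2$.

\subsection{Constant and zero-average currents}

A point near $\gamma_a$ can be written uniquely as $x=\gamma_a(s)+y$, with $y$ orthogonal to $\tg_a(s):=\gamma_a'(s)$. In these coordinates,
\begin{equation}\label{eq:coordinates}
dx=\mathsf h\,ds\,dy,\qquad \nabla s=\mathsf h^{-1}\tg_a,\qquad \mathsf h:=1-y\cdot\gamma_a''(s).
\end{equation}
In a locally parallel normal frame, the metric is $\mathsf h^2ds^2+dy^2$ and $\tg_a=\mathsf h^{-1}\partial_s$. Hence $\tg_a$ is divergence free and tangent to $\partial T_a$. It follows that
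\[
j_a:=\frac{\chi_{T_a}\tg_a}{\pi r_a^2}
\]
is a current. It satisfies
\begin{equation}\label{eq:ja}
\|j_a\|^2=\frac{\ell_a}{\pi r_a^2},\qquad \|j_a\|_{L^1}=\ell_a,\qquad
|\langle j_a-[\gamma_a],A\rangle|\le Cr\|A\|_{C^1(T_a)} .
\end{equation}
We use the orthogonal decomposition
\[
L^2(D;\C^3)=\X\oplus\Z,\qquad \X:=\operatorname{span}\{j_1,\dots,j_N\},\qquad
\Z:=\Bigl\{P:\int_{T_a}P\cdot\tg_a=0\text{ for all }a\Bigr\},
\]
and we denote by $\Pi$ the orthogonal projection onto $\Z$. The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}[Poincar\'e inequality for zero-average currents]\label{lem:poincare}
Let $\ell:=\max_a\ell_a$. For small $r$ and all $P\in\Z$,
\[
(\mathcal NP,P)\le\ell^2\|\mathcal PP\|^2+Cr^2\|P\|^2 .
\]
\end{lemma}

\begin{lemma}[Potential of a constant current]\label{lem:potential}
Uniformly on $D$, we have $\mathcal Nj_a=\frac L{2\pi}\chi_{T_a}\tg_a+O(1)$.
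\end{lemma}

The coefficient of $\|\mathcal PP\|^2$ in Lemma~\ref{lem:poincare} depends only on the lengths. This is important, because the loops constructed below are short but have complicated shapes.

\subsection{Reduced equations}

\begin{proposition}[Projected reduction for thin loops]\label{prop:reduction}
Under Assumption~\ref{ass:thin} and for small $r$,
\begin{equation}\label{eq:coercive}
\operatorname{Re}(\A^{\st}P,P)\ge\tfrac14r^2L\|P\|^2,\qquad P\in\Z .
\end{equation}
For each $a$, there is a unique $P_a\in j_a+\Z$ such that $\A^{\st}P_a\in\X$. The matrix $H_{ab}:=(\A^{\st}P_b,j_a)$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item The map $q\mapsto\sum_aq_aP_a$ is an isomorphism from $\ker H$ onto $\ker\A^{\st}$.
\item For $a\ne b$ and open wave vectors $\xi$,
\begin{align}
H_{aa}&=\frac{\kappa\ell_a}{\pi r_a^2}-\frac{\omega^2\ell_aL}{2\pi}+O(1),\label{eq:Hdiag}\\
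H_{ab}&=-\omega^2I_\alpha([\gamma_a],[\gamma_b])+O(L^{-1}),\label{eq:Hoff}\\
F_\xi P_a&=\widehat{[\gamma_a]}(\xi)+O(L^{-1}).\label{eq:Frad}
\end{align}
For two pairs with the same frequency,
\begin{equation}\label{eq:Hdiff}
H_{aa}(\alpha,\omega)-H_{aa}(\alpha',\omega)=-\omega^2Q_{\alpha,\alpha'}([\gamma_a])+O(L^{-1}).
\end{equation}
\item The fields $P_a$ and the matrix $H$ are holomorphic in $(\alpha,\omega)$. For fixed $r$, they are jointly continuous in $(\alpha,\omega)$, the loops and the radii. For real pairs, $H$ is Hermitian. If in addition $2\alpha\in\Lambda^*$, then $P_a$ and $H$ are real.
\end{enumerate}
If $\A^{\st}$ is replaced by $\A$, then \eqref{eq:coercive}, assertion (i), formula \eqref{eq:Hdiag}, the bound $H_{ab}=O(1)$ for $a\neq b$, and the holomorphy remain valid.
\end{proposition}

\begin{proof}
\step{Step 1: The zero-average equation.}
Since $|D|\le Cr^2$, the operator $\mathcal K$ in \eqref{eq:split} has norm at most $Cr^2$. For $P\in\Z$, Lemmas~\ref{lem:singular} and \ref{lem:poincare} give
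\[
\operatorname{Re}(\A^{\st}P,P)\ge(\kappa-Cr^2)\|P\|^2+(1-|\omega|^2\ell^2)\|\mathcal PP\|^2 .
\]
This proves \eqref{eq:coercive}. By the Lax--Milgram lemma, $\Pi\A^{\st}\Pi$ is invertible on $\Z$. Thus $P_a=j_a+z_a$, where $z_a:=-(\Pi\A^{\st}\Pi)^{-1}\Pi\A^{\st}j_a$. A field $P=\sum_aq_aj_a+z$ with $z\in\Z$ satisfies $\Pi\A^{\st}P=0$ exactly when $z=\sum_aq_az_a$. The remaining equations $(\A^{\st}P,j_a)=0$ then read $Hq=0$. This proves (i).

\step{Step 2: The remainders.}
Since $\dv j_a=0$, we have $\A^{\st}j_a=\kappa j_a-\omega^2G_\alpha^{\st}*j_a$. The function $G^{\st}_\alpha-(4\pi|x|)^{-1}$ is bounded for $|x|\le\lambda_0/2$. By Lemma~\ref{lem:potential}, uniformly on $D$,
\[
\A^{\st}j_a=\Bigl(\frac{\kappa}{\pi r_a^2}-\frac{\omega^2L}{2\pi}\Bigr)\chi_{T_a}\tg_a+O(1).
\]
The first term belongs to $\X$, so $\|\Pi\A^{\st}j_a\|\le Cr$. The same computation applies to the adjoint. Hence
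\[
\|z_a\|\le\frac C{rL},\qquad \|z_a\|_{L^1}\le\frac CL,\qquad
|H_{ab}-(\A^{\st}j_b,j_a)|=|(z_b,\Pi(\A^{\st})^*j_a)|\le\frac CL .
\]
Together with \eqref{eq:ja}, these estimates give (ii). In \eqref{eq:Frad} we also used $\xi\cdot\widehat{[\gamma_a]}(\xi)=0$. Steps 1 and 2 apply equally to $\A$, since $G^{\rad}_\alpha$ is smooth.

\step{Step 3: Dependence on the parameters.}
Holomorphy follows from the formula for $z_a$. For continuity, regard \eqref{eq:split} as an operator on $L^2(B;\C^3)$, where it does not depend on the tubes. In this space $j_a$ is norm continuous and $\Pi$ is strongly continuous in the loops and the radii. For fixed $r$, the operators $\Pi\A^{\st}\Pi+I-\Pi$ are strongly continuous and have uniformly bounded inverses. Their inverses are therefore strongly continuous, and so $z_a$ is continuous.

For real pairs, $H_{ab}=(\A^{\st}P_b,P_a)$ is Hermitian. If $2\alpha\in\Lambda^*$, then $G_\alpha^{\st}$ is real by \eqref{eq:Gsym}, and $P_a$ is real by uniqueness.
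\end{proof}

\section{Bound states in the continuum without symmetry}\label{sec:general}

By Lemma~\ref{lem:criterion} and Proposition~\ref{prop:reduction}, we must make the radiation coefficients and certain entries of $H$ vanish. We first solve the leading equations with point multipoles. We then replace the multipoles by loops and correct the remainders.

\subsection{Multipolar currents}

For $z\in B$, let $\D(z)$ be the real vector space of currents $\curl\mu$, where $\mu$ is a real vector distribution supported at $z$. Fix $\omega>0$. We call $J\in\D(z)$ \emph{silent} if $\widehat J$ vanishes on the sphere $|\xi|=\omega$. The functions $\xi_1^n\,\xi\times e_3$, $n\ge0$, are linearly independent on this sphere. Hence the silent currents form a subspace of infinite codimension in $\D(z)$.

We shall use two elementary observations.
\begin{enumerate}[label=(O\arabic*)]
\item Let $A$ be a real analytic field on the complement of a closed discrete set that does not contain $z$. Suppose that $\dv A=0$, $(\Delta+\omega^2)A=0$, and $\langle J,A\rangle=0$ for all $J\in\D(z)$. Then $A=0$. Indeed, $\curl A$ vanishes to infinite order at $z$, hence everywhere, and $\omega^2A=\curl\curl A$.
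\item If $J\in\D(z)$ and $g*J$ agrees with a smooth field $u$ on a punctured neighborhood of $z$, then $J$ is silent. Indeed, $(\Delta+\omega^2)u=0$ by continuity. Thus $J=-(\Delta+\omega^2)w$, where $w=g*J-u$ is supported at $z$, and $\widehat J=(|\xi|^2-\omega^2)\widehat w$.
\end{enumerate}

\begin{lemma}[Independence of the couplings]\label{lem:independence}
Let $\mathsf A$ be a finite set of pairwise inequivalent Bloch vectors such that $(\alpha,\omega)$ is regular for every $\alpha\in\mathsf A$. Let $z,z_1,\dots,z_n$ be distinct points of $B$, and let $J_b\in\D(z_b)$ be currents that are not silent. Let $\Xi'$ be a finite set of real vectors of length $\omega$, no two of which are opposite.
\begin{enumerate}[label=(\roman*)]
\item With $\xi^\perp:=\{c\in\C^3:\xi\cdot c=0\}$, the following real-linear map is onto:
\[
\D(z)\longrightarrow\bigoplus_{\xi\in\Xi'}\xi^\perp\oplus\bigoplus_{b=1}^n\bigoplus_{\alpha\in\mathsf A}\mathbb F_\alpha,\qquad
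J\longmapsto\bigl((\widehat J(\xi))_\xi,\ (I_\alpha(J,J_b))_{b,\alpha}\bigr).
\]
\item If $\alpha\neq\alpha'$ belong to $\mathsf A$, then $Q_{\alpha,\alpha'}$ does not vanish identically on any subspace of finite codimension in $\D(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A real-linear functional that annihilates the range is given by coefficients $c_\xi\in\xi^\perp$ and $c_{b\alpha}\in\mathbb F_\alpha$ such that
\[
A:=\operatorname{Re}\Bigl(\sum_\xi c_\xi e^{-\ii\xi\cdot x}+\sum_{b,\alpha}c_{b\alpha}\,G^{\st}_\alpha*J_b\Bigr)
\]
is annihilated by $\D(z)$. By (O1), $A=0$ outside the sets $z_b+\Lambda$. By \eqref{eq:Gsing}, near $z_b+\lambda$ the field $A$ is the sum of a smooth field and
\[
\Bigl(\operatorname{Re}\sum_\alpha c_{b\alpha}e^{\ii\alpha\cdot\lambda}\Bigr)(g*J_b)(x-\lambda).
\]
By (O2), the scalar factor vanishes for every $b$ and $\lambda$. The characters $\lambda\mapsto e^{\pm\ii\alpha\cdot\lambda}$ of $\Lambda$ are distinct, except that the two signs coincide when $2\alpha\in\Lambda^*$, in which case $c_{b\alpha}$ is real. Distinct characters are linearly independent, so all $c_{b\alpha}$ vanish. The vectors $\pm\xi$ are distinct, so all $c_\xi$ vanish as well.

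(ii) Put $k:=\operatorname{Re}(G^{\st}_\alpha-G^{\st}_{\alpha'})$. By \eqref{eq:Gsym}, $Q_{\alpha,\alpha'}$ is the quadratic form of the symmetric bilinear form $\langle J',k*J\rangle$. If it vanishes on a subspace of finite codimension, then the radical of this bilinear form also has finite codimension. For $J$ in the radical, (O1) shows that $k*J=0$ outside $z+\Lambda$. Since $\alpha\not\sim\alpha'$, independence of characters gives $\lambda\in\Lambda$ with $\cos(\alpha\cdot\lambda)\neq\cos(\alpha'\cdot\lambda)$. Applying \eqref{eq:Gsing} and (O2) at $z+\lambda$, we find that $J$ is silent. This contradicts the infinite codimension of the silent currents.
\end{proof}

\subsection{Loops with prescribed currents}

The following lemma is proved in Appendix~\ref{app}. Its last assertion, which involves the half turn $Rx:=(-x_\parallel,x_3)$, is needed only in Section~\ref{sec:symmetric}.

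\begin{lemma}[Approximation of multipoles by short loops]\label{lem:loops}
Let $t\mapsto J_t\in\D(z)$ be an affine map on a closed ball of a finite-dimensional real space. There is an integer $k$ with the following property. For every small $\delta>0$, there are $\nu>0$ and a smooth family of loops $\gamma_t\subset B(z,\delta)$, of lengths at most $\delta$, such that
\begin{equation}\label{eq:loops}
\bigl|\langle\nu^{-1}[\gamma_t]-J_t,A\rangle\bigr|\le\delta\|A\|_{C^k(B(z,\delta))}
\end{equation}
for all $t$ and all smooth $A$. If $Rz=z$ and $R_*J_t=\varsigma J_t$ for a fixed sign $\varsigma\in\{\pm1\}$, the loops can be chosen so that $R_*[\gamma_t]=\varsigma[\gamma_t]$.
\end{lemma}

\subsection{Prescribed locations and multiplicities}

\begin{theorem}[Prescribed bound states in the continuum]\label{thm:prescribed}
Let $(\alpha_i,\omega_i)$, $1\le i\le M$, be regular pairs, and let $m_1,\dots,m_M$ be positive integers. Assume that $\alpha_i\not\sim\alpha_{i'}$ whenever $i\neq i'$ and $\omega_i=\omega_{i'}$. Then, for every sufficiently large $\tau$, there is a union $D$ of $2+\sum_im_i$ disjoint smooth solid tori, with $\overline D\subset B$, such that
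\[
\dim\mathcal B(\alpha_i,\omega_i)=m_i,\qquad 1\le i\le M .
\]
Moreover, the only isometries of $\R^3$ that preserve $\varepsilon$ are the translations in $\Lambda$.
\end{theorem}

\begin{proof}
We add to the data two regular pairs of multiplicity one, whose frequencies differ from each other and from all the $\omega_i$. They serve only to exclude symmetries. We list the pairs with repetition according to multiplicity as $(\alpha_a,\omega_a)$, $1\le a\le N$, with the two new pairs last. Let $\mathsf A_a$ be the set of Bloch vectors that occur with the frequency $\omega_a$.

Let $\Xi_a$ be a maximal subset of $\Xi(\alpha_a,\omega_a)$ without opposite vectors. If $2\alpha_a\notin\Lambda^*$, then $\Xi_a=\Xi(\alpha_a,\omega_a)$. Otherwise $\Xi(\alpha_a,\omega_a)=\Xi_a\cup(-\Xi_a)$.

The orthogonal maps of $\R^3$ that preserve $\Lambda$ form a finite group. We choose distinct points $z_1,\dots,z_N\in B$ such that no nontrivial element of this group fixes $z_N-z_{N-1}$.

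\step{Step 1: A nondegenerate solution of the leading equations.}
For currents $J_a\in\D(z_a)$, consider the vectors
\[
\Phi_a:=\Bigl(\bigl(\widehat{J_a}(\xi)\bigr)_{\xi\in\Xi_a},\ \bigl(I_\alpha(J_a,J_b)\bigr)_{b<a,\ \omega_b=\omega_a,\ \alpha\in\mathsf A_a}\Bigr),
\]
where the inductances are taken at the frequency $\omega_a$. Let $W_a$ be the real vector space in which $\Phi_a$ takes values, as in Lemma~\ref{lem:independence}(i). The vector $\Phi_a$ is linear in $J_a$ and does not depend on $J_b$ for $b>a$.

We choose currents $J_a^0$ by induction on $a$ so that $\Phi_a=0$, the current $J_a^0$ is not silent at $\omega_a$, and
\begin{equation}\label{eq:Qnonzero}
Q_{\alpha,\alpha_a}(J_a^0)\ne0\qquad\text{for all }\alpha\in\mathsf A_a\setminus\{\alpha_a\}.
\end{equation}
This is possible. Once the previous currents are fixed, the kernel of $J_a\mapsto\Phi_a$ has finite codimension. Hence the silent currents form a proper subspace of it, and by Lemma~\ref{lem:independence}(ii) none of the forms in \eqref{eq:Qnonzero} vanishes identically on it. Finitely many proper subspaces and proper quadrics cannot cover a real vector space.

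By Lemma~\ref{lem:independence}(i), the map $J_a\mapsto\Phi_a$, with the previous currents equal to $J_b^0$, has a linear right inverse $S_a$. For $t=(t_a)_a$ in $W:=\bigoplus_aW_a$, put $J_a(t):=J_a^0+S_at_a$. Let $\Phi(t)\in W$ be the corresponding value of $(\Phi_a)_a$. Then $\Phi(0)=0$, and $\Phi'(0)$ is block triangular with identity blocks on the diagonal. We fix $t_0>0$ so small that
\begin{equation}\label{eq:model}
|\Phi'(0)^{-1}\Phi(t)-t|\le t_0/3\qquad\text{for }|t|\le t_0,
\end{equation}
and so that the quantities $|Q_{\alpha,\alpha_a}(J_a(t))|$ from \eqref{eq:Qnonzero} stay above a constant $2c_0>0$ on this ball.

\step{Step 2: Replacement by loops.}
Lemma~\ref{lem:loops} gives loops $\gamma_a(t)\subset B(z_a,\delta)$ and scales $\nu_a$. Let $\Phi^{\rm loop}(t)$ be defined like $\Phi(t)$, with $J_a(t)$ replaced by $\nu_a^{-1}[\gamma_a(t)]$. The kernels in \eqref{eq:inductance} are smooth on the relevant sets. Applying \eqref{eq:loops} in each variable, we get $\Phi^{\rm loop}=\Phi+O(\delta)$, and the same estimate for the forms $Q_{\alpha,\alpha_a}$.

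We fix $\delta$ so small that the balls $B(z_a,\delta)$ are disjoint, $\delta\max_a\omega_a\le1$, and
\begin{equation}\label{eq:loopmodel}
|\Phi'(0)^{-1}(\Phi^{\rm loop}(t)-\Phi(t))|\le t_0/3,\qquad
|Q_{\alpha,\alpha_a}([\gamma_a(t)])|\ge c_0\nu_a^2
\end{equation}
for $|t|\le t_0$ and $\alpha\in\mathsf A_a\setminus\{\alpha_a\}$. We also require that no nontrivial element of the finite group fix a vector within distance $4\delta$ of $z_N-z_{N-1}$.

\step{Step 3: Choice of the radii.}
For $\theta\in[-\theta_0,\theta_0]^N$, with $\theta_0$ fixed below, define $r_a$ by
\[
\frac{\kappa\ell_a}{\pi r_a^2}=\frac{\omega_a^2\ell_aL}{2\pi}+\theta_a .
\]
Then $r_a/r\to1/\omega_a$ as $r\to0$, uniformly in $(t,\theta)$. Thus Assumption~\ref{ass:thin} holds for small $r$, with constants independent of $\theta_0$. By \eqref{eq:Hdiag},
\[
H_{aa}(\alpha,\omega)=\theta_a+(\omega_a^2-\omega^2)\frac{\ell_aL}{2\pi}+O(1).
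\]

Fix a pair $(\alpha,\omega)$ of the data, and split the indices into $\mathsf I:=\{a:\omega_a=\omega\}$ and its complement $\mathsf O$. The block $H_{\mathsf{OO}}$ has diagonal entries of order $L$ and bounded off-diagonal entries. Its inverse is therefore $O(L^{-1})$. Define
\[
\widetilde H:=H_{\mathsf{II}}-H_{\mathsf{IO}}H_{\mathsf{OO}}^{-1}H_{\mathsf{OI}},\qquad
\widetilde P_a:=P_a-\sum_{b\in\mathsf O}(H_{\mathsf{OO}}^{-1}H_{\mathsf{OI}})_{ba}P_b\quad(a\in\mathsf I).
\]
The map $q\mapsto\sum_{a\in\mathsf I}q_a\widetilde P_a$ is an isomorphism from $\ker\widetilde H$ onto $\ker\A^{\st}$. The estimates \eqref{eq:Hoff}--\eqref{eq:Hdiff} remain valid for $\widetilde H$ and $\widetilde P_a$, and so do the continuity, Hermitian and reality statements of Proposition~\ref{prop:reduction}(iii). Moreover, for small $r$,
\begin{equation}\label{eq:theta}
|\widetilde H_{aa}(\alpha_a,\omega_a)-\theta_a|\le C_0,
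\end{equation}
where $C_0$ is independent of $\theta_0$. We take $\theta_0:=C_0$.

\step{Step 4: The exact equations.}
Let $\Phi^{\rm ex}(t,\theta)\in W$ have the components
\[
\nu_a^{-1}F_\xi\widetilde P_a(\alpha_a,\omega_a)\in\xi^\perp,\qquad
-(\omega_a^2\nu_a\nu_b)^{-1}\widetilde H_{ab}(\alpha,\omega_a)\in\mathbb F_\alpha,
\]
with the same indices as in $\Phi_a$. By \eqref{eq:Hoff} and \eqref{eq:Frad}, $\Phi^{\rm ex}=\Phi^{\rm loop}+O(L^{-1})$. Consider the continuous map
\[
(t,\theta)\longmapsto\Bigl(t-\Phi'(0)^{-1}\Phi^{\rm ex}(t,\theta),\ \bigl(\theta_a-\widetilde H_{aa}(\alpha_a,\omega_a)\bigr)_a\Bigr).
\]
For small $r$, it sends $\{|t|\le t_0\}\times[-\theta_0,\theta_0]^N$ into itself, by \eqref{eq:model}, \eqref{eq:loopmodel} and \eqref{eq:theta}. Brouwer's theorem gives a fixed point. At this point $\Phi^{\rm ex}=0$, and $\widetilde H_{aa}(\alpha_a,\omega_a)=0$ for every $a$. We take the corresponding $D$.

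Let $(\alpha,\omega)$ be a pair of the data. The Hermitian matrix $\widetilde H(\alpha,\omega)$ is diagonal, and its entry $\widetilde H_{aa}$ vanishes if $\alpha_a=\alpha$. If $\alpha_a\neq\alpha$, then \eqref{eq:Hdiff} and \eqref{eq:loopmodel} give
\[
|\widetilde H_{aa}(\alpha,\omega)|\ge\omega^2c_0\nu_a^2-O(L^{-1})>0 .
\]
Thus the fields $\widetilde P_a$ with $(\alpha_a,\omega_a)=(\alpha,\omega)$ form a basis of $\ker\A^{\st}$. They satisfy $F_\xi\widetilde P_a=0$ for $\xi\in\Xi_a$. If $2\alpha\in\Lambda^*$, they are real, so also $F_{-\xi}\widetilde P_a=\overline{F_\xi\widetilde P_a}=0$. Lemma~\ref{lem:criterion} now gives the prescribed dimension.

\step{Step 5: Absence of symmetries.}
An isometry that preserves $\varepsilon$ permutes the tubes $T_a+\lambda$. The ratio of the volume of $T_a$ to its area is $r_a/2$. For small $r$, each of $r_{N-1}$ and $r_N$ differs from all the other radii. The isometry therefore preserves each of the sets $x_{N-1}+\Lambda$ and $x_N+\Lambda$, where $x_a$ is the centroid of $T_a$.

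Its linear part $O$ then preserves $\Lambda$, and $(O-I)(x_N-x_{N-1})\in\Lambda$. This vector is shorter than $\lambda_0$, so it is zero. Since $|x_a-z_a|<2\delta$, the choice of $\delta$ gives $O=I$. The isometry is thus a translation that preserves $x_N+\Lambda$.
\end{proof}

\section{Topological bound states in symmetric configurations}\label{sec:symmetric}

We now consider metascreens that are invariant under the half turn $R$ and the mirror $\sigma x:=(x_\parallel,-x_3)$. A field is \emph{even} if $\sigma_*P=P$. The mirror exchanges the two sides of the layer, and the half turn sends $\alpha$ to $-\alpha$. At $\alpha\ne0$, neither of them prevents an even mode from radiating.

Fix $\omega_0>0$ and a closed disc $\mathbb D\subset\R^2$ centered at the origin. We assume that, for every $\alpha\in\mathbb D$, the pair $(\alpha,\omega_0)$ is regular and $\eta=0$ is its only open order. We write $\beta:=\beta_0$ and $\xi^\pm:=\xi_0^\pm$. We fix a complex neighborhood $\mathbb D'$ of $\mathbb D$ and a number $\delta_0>0$ such that $G_\alpha$ is holomorphic near $\overline{\mathbb D'}\times\{|\omega-\omega_0|\le\delta_0\}$.

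\subsection{Far-field polarization}

Suppose that for each $\alpha\in\mathbb D$ there is exactly one even resonance $\omega(\alpha)$ with $|\omega-\omega_0|<\delta_0$, with a one-dimensional space of even modes. We call $\omega(\cdot)$ the \emph{even band}. Let $c(\alpha)\in\C^2$ be the horizontal part of the amplitude $E_0^+$ of the mode. It is defined up to a nonzero complex factor. If the quantity
\[
S:=|c_1|^2-|c_2|^2+2\ii\operatorname{Re}(c_1\overline{c_2})=(c_1+\ii c_2)(\overline{c_1}+\ii\overline{c_2})
\]
is nonzero, then $\frac12\arg S$ is the angle of the major axis of the polarization ellipse. The next definition is that of \cite{Zhen}, written so as to allow elliptic polarization.

\begin{definition}
Suppose that the even band has a BIC at $\alpha_*$ and that $S\neq0$ on a punctured neighborhood of $\alpha_*$. The topological charge at $\alpha_*$ is one half of the winding number of $S$ along a small positively oriented circle around $\alpha_*$.
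\end{definition}

\subsection{The even band of a pair of loops}

Let $\gamma_1\subset B\cap\{x_3>0\}$ be a loop of length $\ell$ such that $R_*[\gamma_1]=\varsigma[\gamma_1]$, where $\varsigma\in\{\pm1\}$. Put $\gamma_2:=\sigma\gamma_1$ and $r_1=r_2:=r/\omega_0$. We set $\iota:=1$ if $\varsigma=-1$, and $\iota:=\ii$ if $\varsigma=1$. As before, $\gamma_1$ may vary in a compact smooth family, and the constants may depend on this family.

\begin{proposition}[Real description of the even band]\label{prop:band}
Assume that $(\omega_0+\delta_0)\ell\le1$. For small $r$, the even band exists, is analytic, and satisfies $\omega(\alpha)=\omega_0+O(L^{-1})$. There is a holomorphic map $v:\mathbb D'\to\C^2$, continuous with respect to the loop, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item On $\mathbb D$, the map $v$ is real valued and $v(-\alpha)=-\varsigma v(\alpha)$.
\item Uniformly on $\mathbb D'$, with $\xi^\pm$ taken at the frequency $\omega_0$,
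\[
v(\alpha)=\iota^{-1}\bigl(\widehat{[\gamma_1]}(\xi^+)+\sigma\widehat{[\gamma_1]}(\xi^-)\bigr)_\parallel+O(L^{-1}).
\]
\item On $\mathbb D$, for a suitable normalization of $c$,
\[
|c-v|\le\frac CL|v|,\qquad \frac{|v|^2}{CL}\le-\operatorname{Im}\omega(\alpha)\le\frac{C|v|^2}L .
\]
The mode at $\alpha$ is a BIC if and only if $v(\alpha)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{Step 1: The standing and outgoing bands.}
The map $\sigma_*$ commutes with $\A$ and $\A^{\st}$, preserves $\Z$, and exchanges $j_1$ and $j_2$. Put
\[
j:=j_1+j_2,\qquad P(\omega):=P_1+P_2,\qquad h(\omega):=(\A^{\st}P(\omega),j),
\]
where the dependence on $\alpha$ is understood. By Proposition~\ref{prop:reduction}, $\ker\A^{\st}$ contains a nonzero even field exactly when $h=0$, and its even part is then spanned by $P(\omega)$. Moreover,
\begin{equation}\label{eq:h}
h(\omega)=\frac{\ell L}\pi(\omega_0^2-\omega^2)+O(1).
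\end{equation}
By Rouch\'e's theorem, $h$ has exactly one zero $\omega^{\st}(\alpha)$ in $|\omega-\omega_0|<\delta_0$. This zero is simple, holomorphic in $\alpha$, and equal to $\omega_0+O(L^{-1})$. For real $\alpha$ we have $h(\overline\omega)=\overline{h(\omega)}$, so $\omega^{\st}$ is real. The same application of Rouch\'e's theorem to $\A$ gives the even band $\omega(\alpha)$, with a mode $P^{\rm out}\in j+\Z$.

\step{Step 2: The real radiation vector.}
Set
\[
V(\omega):=F_{\xi^+}P(\omega),\qquad V:=V(\omega^{\st}),\qquad v:=\iota^{-1}V_\parallel .
\]
Assertion (ii) follows from \eqref{eq:Frad}. Now let $(\alpha,\omega)$ be real. By \eqref{eq:Gsym}, both $R_*$ and complex conjugation intertwine $\A^{\st}(\alpha,\omega)$ with $\A^{\st}(-\alpha,\omega)$. Since $R_*j=\varsigma j$, uniqueness shows that the field $P(\omega)$ at $-\alpha$ is $\varsigma R_*P(\omega)$. Hence $\omega^{\st}$ is even in $\alpha$ and $v(-\alpha)=-\varsigma v(\alpha)$.

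Similarly, the antilinear map $\mathcal CP:=\overline{R_*P}$ commutes with $\A^{\st}$, so $\mathcal CP(\omega)=\varsigma P(\omega)$. For any even field $P$, we have $F_{\xi^-}P=\sigma F_{\xi^+}P$. Using $-R\xi^+=\xi^-$ and $R\sigma=-I$, we obtain
\begin{equation}\label{eq:real}
F_{\xi^+}(\mathcal CP)=R\,\overline{F_{\xi^-}P}=-\overline{F_{\xi^+}P}.
\end{equation}
Thus $\iota^{-1}V(\omega)$ is real, which completes the proof of (i). Since $\xi^+\cdot V=0$ and $\beta$ is bounded away from zero, $|V|$ is comparable to $|v|$.

\step{Step 3: Comparison of the two bands.}
Let $\alpha\in\mathbb D$, $\omega=\omega(\alpha)$ and $U:=F_{\xi^+}P^{\rm out}$. By \eqref{eq:rayleigh}, we may take $c=\iota^{-1}U_\parallel$. We have $\A^{\st}P^{\rm out}=\ii\mathcal G^{\rad}P^{\rm out}$, and the right-hand side is bounded pointwise by $C|U|$. The difference $P^{\rm out}-P(\omega)$ belongs to $\Z$. By \eqref{eq:coercive}, its $L^2$ norm is at most $C|U|/(rL)$, and so its $L^1$ norm is at most $C|U|/L$. Therefore
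\begin{equation}\label{eq:UV}
U=V(\omega)+O(|U|/L).
\end{equation}
Next, $\A^{\st}(\omega)^*=\A^{\st}(\overline\omega)$ and $\A^{\st}(\overline\omega)P(\overline\omega)\in\X$. Together with \eqref{eq:Grad}, this gives
\begin{equation}\label{eq:identity}
h(\omega)=\bigl(\A^{\st}(\omega)P^{\rm out},P(\overline\omega)\bigr)
=\frac{\ii\omega^2}{2|Y|\beta}\,U\cdot\overline{V(\overline\omega)} .
\end{equation}
On the other hand, \eqref{eq:h} and Cauchy's estimates yield
\[
h(\omega)=-\frac{2\ell\omega_0L}{\pi}\bigl(1+O(L^{-1})\bigr)(\omega-\omega^{\st}).
\]
Hence $|\omega-\omega^{\st}|\le C|U|/L$. The function $V(\cdot)$ is bounded and holomorphic, so $V(\omega)$ and $V(\overline\omega)$ both equal $V+O(|U|/L)$. By \eqref{eq:UV}, $|U-V|\le C|V|/L$ for small $r$. Returning to \eqref{eq:identity}, we find
\[
\omega-\omega^{\st}=-\frac{\ii\pi\omega_0}{4|Y|\beta\ell L}\,|V|^2\bigl(1+O(L^{-1})\bigr),
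\]
where $\beta>0$ is now taken at $\omega_0$. This proves the estimates in (iii). If $v=0$, then $\omega=\omega^{\st}$ is real and $U=0$, so the mode is a BIC. If $v\ne0$, then $\omega$ is not real.
\end{proof}

\subsection{Prescribed charges and robustness}

\begin{theorem}[Bands with prescribed topological charges]\label{thm:charges}
Let $\alpha_1,\dots,\alpha_M$ be interior points of $\mathbb D$ with $\alpha_i\neq\pm\alpha_{i'}$ for $i\ne i'$. One of them may be the origin. Let $q_i\in\mathbb Z$ and $n_i\ge1$ be integers with $|q_i|\le n_i$ and $q_i\equiv n_i\pmod2$. For every sufficiently large $\tau$, there is a union $D$ of two disjoint smooth solid tori, with $\overline D\subset B$ and $RD=\sigma D=D$, whose even band exists and has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Its BICs in $\mathbb D$ are located exactly at the points $\pm\alpha_i$.
\item The topological charge at $\pm\alpha_i$ is $q_i$.
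\item Near $\pm\alpha_i$, the loss $-\operatorname{Im}\omega(\alpha)$ is bounded above and below by positive multiples of $|\alpha\mp\alpha_i|^{2n_i}$.
\item Suppose that $q_i\ne0$, and fix $h_0>0$ and a neighborhood of $(\alpha_i,\omega(\alpha_i))$ in $\R^3$. Let $\varepsilon'$ be a real, $\Lambda$-periodic function that is invariant under $R$ and $\sigma$ and supported in $|x_3|\le h_0$. If $\|\varepsilon'\|_{L^\infty}$ is small enough, then the permittivity $\varepsilon+\varepsilon'$ has a BIC at a pair in that neighborhood.
\end{enumerate}
\end{theorem}

\begin{proof}
\step{Step 1: The target pattern.}
Identify $\alpha\in\R^2$ with $\zeta\in\C$, and $\alpha_i$ with $\zeta_i$. Put $u_i:=\zeta^2-\zeta_i^2$ if $\zeta_i\neq0$, and $u_i:=\zeta$ if $\zeta_i=0$. The formula
\[
p_0:=\prod_{i=1}^M u_i^{(n_i+q_i)/2}\;\overline{u_i}^{\,(n_i-q_i)/2}
\]
defines a real polynomial map $\R^2\to\R^2$. It vanishes exactly at the points $\pm\alpha_i$. Near such a point, $|p_0|$ is comparable to $|\alpha\mp\alpha_i|^{n_i}$, and $p_0$ has winding number $q_i$. The map $p_0$ is either even or odd, and we choose $\varsigma$ so that $p_0(-\alpha)=-\varsigma p_0(\alpha)$. We call maps with this parity \emph{admissible}.

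\step{Step 2: Multipoles with polynomial patterns.}
Fix $z=(0,0,z_3)\in B$ with $0<\omega_0z_3<\pi$. For an admissible real polynomial map $p$, let $\psi$ be the horizontal vector distribution supported at $z$ such that $\widehat\psi(\xi)=\iota\,p(\xi_\parallel)e^{-\ii\xi_3z_3}$. By the choice of $\iota$, it is real, and $R_*\psi=\varsigma\psi$. The current
\[
J[p]:=\curl(e_3\times\psi)=e_3\dv\psi-\partial_3\psi
\]
belongs to $\D(z)$ and satisfies $R_*J[p]=\varsigma J[p]$. Its horizontal part has Fourier transform $-\ii\xi_3\widehat\psi$. At the frequency $\omega_0$, it follows that
\begin{equation}\label{eq:pattern}
\iota^{-1}\bigl(\widehat{J[p]}(\xi^+)+\sigma\widehat{J[p]}(\xi^-)\bigr)_\parallel=f(\alpha)p(\alpha),\qquad f:=-2\beta\sin(\beta z_3).
\end{equation}
The function $f$ is even, analytic, and strictly negative on $\mathbb D$.

\step{Step 3: Exact vanishing.}
For a smooth admissible map $u$, let $\mathcal Ju$ be the collection of its Taylor coefficients of order less than $n_i$ at $\alpha_i$, for $1\le i\le M$. Let $W$ be the finite-dimensional range of $\mathcal J$. By Hermite interpolation at the points $\pm\alpha_i$, followed by symmetrization, there is a linear map $t\mapsto\widetilde p_t$ from $W$ into the admissible polynomials such that $\mathcal J(f\widetilde p_t)=t$. Note that $\mathcal J(fp_0)=0$.

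We apply Lemma~\ref{lem:loops} to the currents $J[p_0+\widetilde p_t]$, $|t|\le1$, and take the resulting loops as $\gamma_1$. For small $\delta$, they lie in $\{x_3>0\}$ and are short enough for Proposition~\ref{prop:band}. Let $v_t$ be the corresponding map. Put $n:=\max_in_i$. By \eqref{eq:loops}, \eqref{eq:pattern}, Proposition~\ref{prop:band}(ii) and Cauchy's estimates,
\[
\|\nu^{-1}v_t-f(p_0+\widetilde p_t)\|_{C^n(\mathbb D)}\le e:=C\delta+C_\delta/L,
\]
where $C$ is independent of $\delta$. We can make $e$ arbitrarily small by choosing first $\delta$ and then $r$.

The map $v_t$ is admissible by Proposition~\ref{prop:band}(i). Thus $t\mapsto t-\mathcal J(\nu^{-1}v_t)$ is a continuous map from the unit ball of $W$ into $W$, bounded by $Ce$. For small $e$, Brouwer's theorem gives $t$ with $|t|\le Ce$ and $\mathcal Jv_t=0$. We fix this $t$ and write $v=v_t$.

The difference $\nu^{-1}v-fp_0$ has $C^n$ norm at most $Ce$, and it vanishes to order at least $n_i$ at $\pm\alpha_i$. By Taylor's formula, it is bounded by $Ce|fp_0|$ on all of $\mathbb D$. Together with Proposition~\ref{prop:band}(iii), this gives, for small $\delta$ and then small $r$,
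\begin{equation}\label{eq:close}
|\nu^{-1}v-fp_0|\le\tfrac14|fp_0|,\qquad |\nu^{-1}c-fp_0|\le\tfrac14|fp_0|\qquad\text{on }\mathbb D .
\end{equation}
Assertions (i) and (iii) follow from the first inequality and Proposition~\ref{prop:band}(iii). Now regard $fp_0$ as a complex number. By the second inequality, both $c_1+\ii c_2$ and $\overline{c_1}+\ii\overline{c_2}$ differ from $\nu fp_0$ by at most $\frac{\sqrt2}4\nu|fp_0|$. Hence $S$ does not vanish away from the points $\pm\alpha_i$, and its winding number around $\pm\alpha_i$ is $2q_i$. This proves (ii).

\step{Step 4: Robustness.}
The metascreen is now fixed. We enlarge $h_0$ so that $\Omega:=Y\times(-h_0,h_0)$ contains $B$. For real pairs near $(\alpha_i,\omega(\alpha_i))$, the operator $\mathcal G^{\st}$ is bounded and self-adjoint on $L^2(\Omega;\C^3)$, and it is norm continuous in $(\alpha,\omega)$. To see this, expand in Fourier modes in $x_\parallel$. The closed orders act by the multipliers $(\omega^2-\xi\xi^\top)/(|\xi|^2-\omega^2)$, with $\xi=(\alpha+\eta,\xi_3)$, which are uniformly bounded and Lipschitz in $(\alpha,\omega)$. The open order contributes a constant matrix and a bounded integral kernel.

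For small $\varepsilon'$, put
\[
\mathcal T:=(I-\varepsilon'\mathcal G^{\st})^{-1},\qquad
\A':=\kappa-\chi_D\mathcal G^{\st}\mathcal T\quad\text{on }L^2(D;\C^3).
\]
The operator $\A'$ is self-adjoint and commutes with $\sigma_*$ and $\mathcal C$. It tends to $\A^{\st}$ in norm as $\|\varepsilon'\|_{L^\infty}\to0$. By \eqref{eq:coercive}, there is a unique $P'\in j+\Z$ with $\A'P'\in\X$. This field is even, and $\mathcal CP'=\varsigma P'$. By \eqref{eq:real}, the continuous map
\[
\Psi_{\varepsilon'}(\alpha,\omega):=\bigl(\iota^{-1}(F_{\xi^+}\mathcal TP')_\parallel,\ (\A'P',j)\bigr)
\]
takes values in $\R^3$. It converges uniformly to $\Psi_0=(\iota^{-1}V(\omega)_\parallel,h(\omega))$.

The point $(\alpha_i,\omega^{\st}(\alpha_i))$ is an isolated zero of $\Psi_0$. Moving the argument of $V$ linearly from $\omega$ to $\omega^{\st}(\alpha)$ creates no new zeros, because $h$ vanishes only at $\omega^{\st}(\alpha)$. Since $\partial_\omega h<0$, the local degree of $\Psi_0$ equals, up to sign, that of $v$ at $\alpha_i$. By \eqref{eq:close}, the latter is $q_i\ne0$. Hence $\Psi_{\varepsilon'}$ has a zero in the given neighborhood when $\varepsilon'$ is small.

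At this zero, $\A'P'=0$. Put $Q:=\mathcal TP'$ and $E:=\mathcal G^{\st}Q$. Then $Q=P'+\varepsilon'E$ and $P'=(\tau-1)\chi_DE$, so $Q=(\varepsilon+\varepsilon'-1)E$. Thus $E$ is a nonzero solution of \eqref{eq:maxwell} for the permittivity $\varepsilon+\varepsilon'$. Finally, $F_{\xi^\pm}Q=0$. By \eqref{eq:Grad}, $E=\mathcal GQ$, and by \eqref{eq:rayleigh}, $E$ decays exponentially. This proves (iv).
\end{proof}

\begin{remark}[The restrictions on charges and orders]
For the bands of Proposition~\ref{prop:band}, the hypotheses on $q_i$ and $n_i$ are necessary. If the loss is comparable to $|\alpha-\alpha_*|^{2n}$, then the leading Taylor term of $v$ at $\alpha_*$ is homogeneous of degree $n$ and does not vanish on the unit circle. As a complex-valued function on that circle, it is $e^{-\ii n\phi}$ times a polynomial of degree at most $n$ in $e^{2\ii\phi}$. Its winding number therefore belongs to $\{-n,-n+2,\dots,n\}$. The equality of the charges at $\alpha_*$ and $-\alpha_*$ is forced by the half turn.
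\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that accidental BICs exist for Maxwell's equations in two-phase dielectric metascreens. Away from the Rayleigh thresholds, time reversal is the only constraint on finitely many prescribed locations and multiplicities. In symmetric layers, every integer occurs as a topological charge at every Bloch vector of the disc considered, and a nonzero charge gives a BIC that is stable under symmetric perturbations.

These are existence results for designed structures. The permittivity must be large in terms of the data, and the remainders decay only logarithmically, so the proofs do not give practical dimensions. They do not verify the BICs of a given geometry, such as the perforated slab of \cite{Hsu}. Theorem~\ref{thm:prescribed} also does not exclude further BICs at pairs outside the data. It would be interesting to obtain the same freedom at a fixed moderate contrast, and to treat pairs on a Rayleigh threshold.

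\appendix

\section{Auxiliary proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:poincare}]
Let $A:=\mathcal NP$. Then $(P,A)=\|\nabla A\|^2$, and $\|A\|_{L^6}\le C\|\nabla A\|$ by the Sobolev inequality. We shall construct a compactly supported $\varphi\in H^1(\R^3)$ and constants $c_a$ such that
\begin{equation}\label{eq:approx}
\|\nabla\varphi\|\le\bigl(\tfrac12\ell+Cr^{2/3}\bigr)\|\nabla A\|,\qquad
\|A-\nabla\varphi-c_a\tg_a\|_{L^2(T_a)}\le Cr\|\nabla A\| .
\end{equation}
Since $P$ is orthogonal to each $\chi_{T_a}\tg_a$ and $(P,\nabla\varphi)=(\mathcal PP,\nabla\varphi)$, this gives
\[
\|\nabla A\|\le\bigl(\tfrac12\ell+Cr^{2/3}\bigr)\|\mathcal PP\|+Cr\|P\| .
\]
Squaring proves the lemma for small $r$.

Fix $r_0\le\frac14\min_a\ell_a$, uniformly over the family, so that the $r_0$-neighborhoods $U_a$ of the loops are disjoint and the coordinates \eqref{eq:coordinates} are valid there with $\frac12\le\mathsf h\le2$. We construct $\varphi=\varphi_1+\varphi_2$ in each $U_a$ separately. We write $\rho=|y|$ and $\tg=\tg_a$.

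\step{Step 1: The longitudinal part.}
Let $A^\circ(s,\rho)$ be the mean of $A$ on the normal circle of radius $\rho$ about $\gamma_a(s)$. For $\rho\le r_0$, put
\[
u(s,\rho):=\tg(s)\cdot\bigl(A^\circ(s,\max(\rho,r_a))-A^\circ(s,r_0)\bigr).
\]
Let $c(\rho)$ be the mean of $u$ in $s$, and let $\varphi_1$ be the primitive in $s$ of $u-c$ that has zero mean in $s$. It is periodic in $s$, independent of $\rho$ for $\rho\le r_a$, and zero for $\rho=r_0$. We extend it by zero.

Denote by $\|\cdot\|_0$ the $L^2$ norm on $U_a$ for the measure $ds\,dy$. By Jensen's inequality, $\|\partial_\rho u\|_0\le\|\nabla A\|_0$. Wirtinger's inequality in $s$ and the Dirichlet Poincar\'e inequality on the disc of radius $r_0$ give
\[
\|\partial_\rho\varphi_1\|_0\le\frac{\ell_a}{2\pi}\|\partial_\rho u\|_0,\qquad
\|\partial_s\varphi_1\|_0\le\|u\|_0\le\frac{r_0}2\|\partial_\rho u\|_0 .
\]
Using $\frac12\le\mathsf h\le2$, we obtain
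\[
\|\nabla\varphi_1\|^2\le\Bigl(r_0^2+\frac{\ell_a^2}{\pi^2}\Bigr)\|\nabla A\|^2_{L^2(U_a)}\le\frac{\ell_a^2}4\|\nabla A\|_{L^2(U_a)}^2 .
\]

\step{Step 2: The transverse part.}
Let $b(s)$ be the mean of $A$ on the normal disc of radius $r_a$ about $\gamma_a(s)$. Put $\varphi_2:=\chi(\rho/r_a)\,y\cdot b(s)$, where $\chi$ is a fixed smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Differentiating in a locally parallel normal frame shows that $|b'|$ is at most twice the mean of $|\nabla A|$ on the same disc. By H\"older's inequality,
\[
\|b\|_{L^2(\rho<2r_a)}\le C\|A\|_{L^2(T_a)}\le Cr^{2/3}\|\nabla A\|,\qquad
\|b'\|_{L^2(\rho<2r_a)}\le C\|\nabla A\| .
\]
Since $|\nabla\varphi_2|\le C(|b|+r|b'|)$, we get $\|\nabla\varphi_2\|\le Cr^{2/3}\|\nabla A\|$. With Step 1, this proves the first estimate in \eqref{eq:approx}.

\step{Step 3: The error inside the tube.}
Put $c_a:=c(r_a)$. On $T_a$, we have $\mathsf h=1+O(r)$ and
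\[
\nabla\varphi_1=\mathsf h^{-1}(u-c_a)\tg,\qquad
\nabla\varphi_2=b-\mathsf h^{-1}(\tg\cdot b)\tg+\mathsf h^{-1}(y\cdot b')\tg .
\]
Therefore
\[
A-\nabla\varphi-c_a\tg=(A-b)+\bigl(\tg\cdot(b-A^\circ(\cdot,r_a))\bigr)\tg+\bigl(\tg\cdot A^\circ(\cdot,r_0)\bigr)\tg+O(r)\bigl(|u|+|c_a|+|b|+|b'|\bigr).
\]
By the Poincar\'e and trace inequalities on discs of radius $r_a$, the first two terms have $L^2(T_a)$ norm at most $Cr\|\nabla A\|$. The trace inequality on the fixed domain $U_a$ gives $\|A^\circ(\cdot,r_0)\|_{L^2(ds)}\le C\|\nabla A\|$, so the third term satisfies the same bound. The last term is controlled by Steps 1 and 2. This proves the second estimate in \eqref{eq:approx}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
On the other tubes, $\mathcal Nj_a$ is bounded because $\|j_a\|_{L^1}=\ell_a$ and the loops are uniformly separated. Let $x=\gamma_a(s)+y$ and $x'=\gamma_a(s')+y'$ belong to $T_a$, and let $d$ be the distance between $s$ and $s'$ in $\R/\ell_a\mathbb Z$. Fix a large constant $C_1$. The points with $d\le C_1r$ lie in a ball of radius $Cr$ about $x$, so they contribute $O(1)$ to $\mathcal Nj_a(x)$. For $d\ge C_1r$, we have $|x-x'|\ge d/C$ and $|x-x'|=d+O(d^2+r)$. Hence
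\[
\frac{\tg_a(s')\,\mathsf h(x')}{|x-x'|}=\frac{\tg_a(s)}{d}+O\Bigl(1+\frac r{d^2}\Bigr).
\]
We average in $y'$, integrate in $s'$ on both sides of $s$, and divide by $4\pi$. The result is $\frac L{2\pi}\tg_a(s)+O(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loops}]
\step{Step 1: From multipoles to dipoles.}
The pairing $\langle J_t,A\rangle$ is a combination of finitely many derivatives of $\curl A$ at $z$, with coefficients affine in $t$. Let $k$ be the highest order of these derivatives plus two. We replace the derivatives by difference quotients. The error is at most a constant times the step times $\|A\|_{C^k}$, and the number of terms does not depend on the step. We obtain a sum
\begin{equation}\label{eq:dipoles}
\sum_{l=1}^Km_l(t)\,d_l\cdot\curl A(x_l),
\end{equation}
with unit vectors $d_l$ and affine weights $m_l$.

Choose $m_*>\max_{l,t}|m_l(t)|$ and write $m_ld_l=(m_l+m_*)d_l+m_*(-d_l)$. After doubling $K$, we may thus assume that all the weights are positive. We fix the step so small that the error is at most $\frac\delta4\|A\|_{C^k}$ and the points lie in $B(z,\rho)$, with $20K\rho<\delta$. We then move the points slightly to make them distinct, with a further error of at most $\frac\delta4\|A\|_{C^k}$.

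\step{Step 2: From dipoles to a ribbon.}
Choose a smooth embedded arc $\mathsf c:[-1,1]\to B(z,\rho)$, of length at most $3K\rho$, such that $\mathsf c(s_l)=x_l$ and $\mathsf c'(s_l)\perp d_l$ at interior parameters $s_l$. It is obtained from the polygon through the points by smoothing, short local modifications, and general position in $\R^3$. Choose a unit normal field $\mathsf n$ along the arc such that $\mathsf c'\times\mathsf n=|\mathsf c'|d_l$ at $s_l$. For a smooth positive function $w$ and small $\nu>0$, the curve
\[
\gamma(\phi):=\mathsf c(\cos\phi)+\nu\sin\phi\;w(\cos\phi)\,\mathsf n(\cos\phi),\qquad\phi\in\R/2\pi\mathbb Z,
\]
is smooth and embedded. Indeed, it is the image of the boundary of $\{|u|\le\nu\sqrt{1-s^2}\,w(s)\}$ under $(s,u)\mapsto\mathsf c(s)+u\mathsf n(s)$, and this map is an embedding for small $|u|$. By Stokes' theorem,
\[
\nu^{-1}\oint_\gamma A\cdot dx=\int_{-1}^12\sqrt{1-s^2}\,w(s)\,(\mathsf c'\times\mathsf n)\cdot\curl A(\mathsf c(s))\,ds+O(\nu)\|A\|_{C^2}.
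\]
We take $w=w_0+\sum_lm_l(t)w_l$. Here $w_0>0$ is a small constant, and $w_l\ge0$ is a smooth function concentrated near $s_l$ with $\int2\sqrt{1-s^2}\,|\mathsf c'|w_l\,ds=1$. The integral then differs from \eqref{eq:dipoles} by at most $\frac\delta4\|A\|_{C^2}$, uniformly in $t$. Finally, we choose $\nu$ small. As $\nu\to0$, the length of $\gamma$ tends to twice that of $\mathsf c$, uniformly in $t$. This gives \eqref{eq:loops} and the bound on the lengths.

\step{Step 3: The symmetric case.}
We have $J_t=\frac12(J_t+\varsigma R_*J_t)$. We apply Step 1 to $\frac12J_t$, with half the tolerances, and arrange that the points $x_l$ and $Rx_l$ are all distinct. We construct $\mathsf c$ and $\mathsf n$ on $[0,1]$ only. Near $s=0$, the arc is a horizontal segment starting at $z$. There $\mathsf n$ is constant, horizontal if $\varsigma=1$ and vertical if $\varsigma=-1$. By general position, the arc meets its image under $R$ only at $z$. We extend by
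\[
\mathsf c(-s):=R\mathsf c(s),\qquad \mathsf n(-s):=-\varsigma R\mathsf n(s),\qquad w(-s):=w(s).
\]
These extensions are smooth, and the full arc has length at most $6K\rho$. The half turn acts on the ribbon by $(s,u)\mapsto(-s,-\varsigma u)$, which has determinant $\varsigma$. Hence $R_*[\gamma]=\varsigma[\gamma]$. In Stokes' formula, the half $s>0$ approximates $\frac12J_t$ as in Step 2, and the half $s<0$ approximates $\frac12\varsigma R_*J_t$. This proves \eqref{eq:loops}.
\end{proof}

\end{document}
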